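\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetry of water waves with critical layers]{Symmetry and monotonicity of steady periodic water waves with critical layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a steady periodic gravity wave with constant vorticity is symmetric whenever its profile is a graph which is monotone between crests and troughs. There is no restriction on the amplitude, the depth or the sign of the vorticity. The flow may contain stagnation points and critical layers, and the crest may be a corner. In finite depth the result holds for every non-increasing vorticity function. For overhanging waves we obtain a necessary and sufficient condition for symmetry, together with explicit sufficient ones. The proofs combine reflection in a vertical line with a one-sided estimate for the velocity.
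\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the symmetry of solutions to the free boundary problem
\begin{equation}\label{P}
\begin{cases}
-\Delta\psi=\gamma(\psi) & \text{in }\Omega,\\
\psi=m & \text{on }B,\\
\psi=0 & \text{on }S,\\
|\nabla\psi|^2+2gy=Q & \text{on }S.
\end{cases}
\end{equation}
Here $\Omega\subset\R^2$ is the region between the bed $B=\{y=0\}$ and the free surface $S\subset\{y>0\}$. Both $\Omega$ and $\psi$ are $L$-periodic in $x$, and $g>0$, $m$, $Q$ are constants. A solution describes a gravity wave travelling with constant speed $c$. The velocity in the moving frame is $(u-c,v)=(\psi_y,-\psi_x)$ and the vorticity is $\gamma(\psi)$. We call the wave \emph{single-crested} if, in each period, the height along $S$ increases from a trough to a crest and then decreases to the next trough. We call it \emph{symmetric} if $\Omega$ and $\psi$ are invariant under reflection in the vertical line through a crest.

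For irrotational flows, symmetry results go back to Garabedian \cite{Ga}, Toland \cite{To} and Okamoto and Sh\=oji \cite{OS}. The numerical work \cite{Zu} indicates that waves with several crests per period can be asymmetric. For rotational flows, Constantin and Escher \cite{CE} proved the following theorem under the condition $\gamma'\cdot(\max_S y)^2<\pi^2$. Constantin, Ehrnstr\"om and Wahl\'en \cite{CEW} then removed that condition; see also \cite{Hu}.

\begin{thm}[\cite{CE,CEW}]\label{old}
A smooth single-crested solution of \eqref{P} whose surface is a graph is symmetric, provided that
\begin{equation}\label{uni}
\psi_y=u-c<0\qquad\text{in }\overline\Omega.
\end{equation}
\end{thm}

Condition \eqref{uni} rules out stagnation points, closed streamlines and reversed flow. All of these occur already for constant $\gamma$. Waves with critical layers were computed in \cite{TP} and constructed in \cite{Wa,CV}, and global curves of solutions were obtained in \cite{CSV}. In these constructions symmetry is imposed from the start. The question is therefore whether Theorem \ref{old} survives without \eqref{uni}. Tulzer \cite{Tu} gave a positive answer for waves of small amplitude. To our knowledge the question has remained open for large amplitude, even for constant vorticity.

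There is a specific obstruction. To compare $\psi$ with its reflection one needs the sign of $\psi$ on the reflected free surface. In the presence of reversed flow $\psi$ may change sign in $\Omega$, and for a large wave the reflected surface could a priori enter the region where the sign is the wrong one.

We answer the question for constant vorticity and, more generally, for every non-increasing $\gamma$. The precise assumptions ($h_1$)--($h_4$) are listed in Section \ref{S2}. In short, ($h_1$) says that $\gamma$ is non-increasing, ($h_2$) that the wave is single-crested, and ($h_3$) that it is a classical solution away from the crests.

\begin{thm}\label{main}
Let $(\Omega,\psi)$ solve \eqref{P} and satisfy {\rm($h_1$)}, {\rm($h_2$)} and {\rm($h_3$)}. If $S$ is the graph of a function of $x$, then the wave is symmetric. Moreover, placing a crest on $\{x=0\}$, we have
\begin{equation}\label{mono}
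\psi_x<0\qquad\text{in }\Omega\cap\{0<x<L/2\}.
\end{equation}
\end{thm}

Nothing is assumed about the number or the position of the stagnation points. It follows from \eqref{mono} that they all lie on the bed or on the vertical lines through the crests and the troughs. Extreme waves, with a corner at the crest, are included.

For constant vorticity the same conclusion holds in infinite depth. In that setting, for one sign of the vorticity, every wave has reversed flow.

\begin{thm}\label{deep}
Let $\gamma$ be a constant and let $\Omega$ be the whole region below an $L$-periodic graph $S$. Let $\psi$ be an $L$-periodic solution of \eqref{P}, with the condition on $B$ replaced by
\begin{equation}\label{inf}
(\psi_x,\ \psi_y+\gamma y)\to(0,k)\qquad\text{uniformly as }y\to-\infty,
\end{equation}
for some $k\in\R$. If {\rm($h_2$)} and {\rm($h_3$)} hold, then the wave is symmetric and satisfies \eqref{mono}.
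\end{thm}

Waves with constant vorticity can also overhang \cite{TP,HW}. To treat them we use ($h_4$), which asks that the crests be regular and not stagnation points. We denote by $\nu$ the outer unit normal to $\Omega$ and by $y_0$ the height of the troughs. We fix the sign of $\psi$, with no loss of generality, by requiring that
\begin{equation}\label{sign}
\frac{\partial\psi}{\partial\nu}<0\qquad\text{on $S$, away from the crests.}
\end{equation}

\begin{thm}\label{over}
Let $(\Omega,\psi)$ solve \eqref{P} and satisfy {\rm($h_1$)}, {\rm($h_2$)}, {\rm($h_4$)} and \eqref{sign}, where $S$ need not be a graph. Then the wave is symmetric if and only if
\begin{equation}\label{A}
\psi\ge0\qquad\text{in }\overline\Omega\cap\{y\ge y_0\},
\end{equation}
and in that case \eqref{mono} holds. Furthermore, each of the following conditions implies that the wave is symmetric:
\begin{itemize}
\item[i)] $\gamma(0)\le0$;
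\item[ii)] $2m+\gamma(0)\,y_0^2\ge0$;
\item[iii)] $\gamma(m)\,\psi_y\le g$ on $S$.
\end{itemize}
\end{thm}

\begin{rem}
By i) and ii), symmetry always holds when $m\ge0$. We do not know whether an overhanging wave for which i), ii) and iii) all fail must satisfy \eqref{A}. For such waves we prove only the equivalence.
\end{rem}

We use the reflection method of Alexandrov and Serrin \cite{Se,GNN}. The comparison on half a period, and the treatment of the contact points by the lemmas of Hopf and Serrin, follow \cite{OS,CE}. The new step is the comparison principle of Proposition \ref{comp}, which can do without any information on the sign of $\psi$. If the comparison failed, Hopf's lemma would produce a point in the fluid whose velocity is a strictly longer copy of the mirrored surface velocity at the same height. Proposition \ref{grad} excludes this. That proposition is a one-sided relative of the maximum principles for the pressure and the speed in \cite{Sp,Va}; the corresponding bound for the full speed is false (Section \ref{S6}).

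We do not treat vorticity functions which increase somewhere. These allow several critical layers and a richer family of waves, for which we refer to \cite{EEW}.

\section{Assumptions and preliminary results}\label{S2}

We work with the following assumptions.

\medskip
\noindent($h_1$) $\gamma:\R\to\R$ is locally Lipschitz continuous and non-increasing.

\medskip
\noindent($h_2$) $S$ is the image of a continuous injective map $(X,Y):\R\to\R^2$ with $X(s+1)=X(s)+L$ and $Y(s+1)=Y(s)$. For some $s_1\in(0,1)$, the function $Y$ is strictly increasing on $[0,s_1]$ and strictly decreasing on $[s_1,1]$. The points of $S$ at heights $y_0=Y(0)$ and $y_1=Y(s_1)$ are the \emph{troughs} and the \emph{crests}.

\medskip
\noindent($h_3$) $\psi\in C^1(\overline\Omega)$. Away from the crests, $S$ is a regular $C^2$ curve and $\psi$ is of class $C^2$ up to the boundary.

\medskip
\noindent($h_4$) $S$ is a regular $C^2$ curve, $\psi\in C^2(\overline\Omega)$ and $\nabla\psi\neq0$ on $S$.

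\medskip
Clearly ($h_4$) implies ($h_3$). In this section and the next, ($h_1$), ($h_2$) and ($h_3$) are always in force.

The last equation in \eqref{P}, evaluated at a crest, gives $Q\ge2gy_1$. Hence
\[
\rho(y):=\sqrt{Q-2gy}
\]
is well defined on $\overline\Omega$ and positive for $y<y_1$. Thus $\partial_\nu\psi$ has a fixed sign between two consecutive crests, and by periodicity this sign is the same on all such arcs. Problem \eqref{P} and our assumptions are invariant under $(\psi,\gamma(t),m)\mapsto(-\psi,-\gamma(-t),-m)$. So we may and do assume \eqref{sign}, that is,
\begin{equation}\label{bern}
\nabla\psi=-\rho(y)\,\nu\qquad\text{on $S$, away from the crests.}
\end{equation}
In particular $\psi>0$ in $\Omega$ near each such point of $S$. Under ($h_4$) both facts hold at the crests too.

We use the strong maximum principle and Hopf's lemma freely \cite{GT}, also for continuous functions which are subharmonic in the sense of distributions. We also need the following case of Serrin's corner lemma \cite{Se}, in the form of \cite[Lemma S]{GNN}.

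\begin{lem}\label{corner}
Let $U\subset\R^2$ be a domain whose boundary near $z\in\partial U$ consists of two $C^2$ arcs enclosing a right angle at $z$. Let $w\in C^2(\overline U)$ satisfy $\Delta w-Cw\ge0$ and $w<0$ in $U$, for a constant $C\ge0$, and let $w(z)=0$. Then $\nabla w(z)$ and $D^2w(z)$ cannot both vanish.
\end{lem}

For $\xi\in\R^2$ we have $\Delta(\xi\cdot\nabla\psi)=-\xi\cdot\nabla(\gamma(\psi))$ in the sense of distributions. Where $\xi\cdot\nabla\psi>0$, the locally Lipschitz function $\gamma(\psi)$ is non-increasing in the direction $\xi$. Therefore
\begin{equation}\label{sub}
\xi\cdot\nabla\psi\ \text{ is subharmonic in }\ \Omega\cap\{\xi\cdot\nabla\psi>0\}.
\end{equation}
This leads to the estimate on which the paper rests.

\begin{prop}[One-sided velocity estimate]\label{grad}
Let $\xi=(\xi_1,\xi_2)\in\R^2$ satisfy $\gamma(m)\,\xi_2\le g$. Then
\begin{equation}\label{est}
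\xi\cdot\nabla\psi\le\frac{|\xi|^2+\rho(y)^2}{2}\qquad\text{in }\overline\Omega.
\end{equation}
\end{prop}

\begin{proof}
Set
\begin{equation}\label{Phi}
\Phi:=\xi\cdot\nabla\psi-\frac{|\xi|^2+\rho(y)^2}{2}=\xi\cdot\nabla\psi+gy-\frac{|\xi|^2+Q}{2}.
\end{equation}
This function is continuous and periodic, and the last equation in \eqref{P} gives
\begin{equation}\label{PhiS}
\Phi=-\tfrac12|\nabla\psi-\xi|^2\le0\qquad\text{on }S.
\end{equation}
Suppose that $M:=\max_{\overline\Omega}\Phi>0$. Where $\Phi>0$ we have $\xi\cdot\nabla\psi>0$, so $\Phi$ is subharmonic there by \eqref{sub}. If $M$ were attained in $\Omega$, the strong maximum principle would give $\Phi\equiv M$, against \eqref{PhiS}. Hence $\Phi<M$ in $\Omega$, and $\Phi(z)=M$ for some $z\in B$. By Hopf's lemma,
\[
\Phi_y(z)<0 .
\]
On $B$ we have $\psi_x=\psi_{xx}=0$, and so $\psi_{yy}=-\gamma(m)$. Since $\xi_2\psi_y(z)=\xi\cdot\nabla\psi(z)>0$, we have $\xi_2\neq0$. Then $0=\Phi_x(z)=\xi_2\psi_{xy}(z)$ forces $\psi_{xy}(z)=0$. Consequently
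\[
\Phi_y(z)=\xi_1\psi_{xy}(z)+\xi_2\psi_{yy}(z)+g=g-\gamma(m)\xi_2\ge0,
\]
a contradiction.
\end{proof}

We now describe $\Omega$ by its horizontal sections. Write the ascending arc $0\le s\le s_1$ of $S$ as $x=a(y)$ and the descending arc $s_1\le s\le1$ as $x=b(y)$, with $a$ and $b$ continuous on $[y_0,y_1]$. The function $b-a$ equals $L$ at $y_0$ and $0$ at $y_1$. Since $S$ is simple, it takes no value in $L\Z$ in between. Hence
\[
a<b<a+L\qquad\text{in }(y_0,y_1).
\]
So $\Omega$ is the union of the strip $\R\times(0,y_0)$ and of the translates by $L\Z$ of the set $\{y_0\le y<y_1,\ a(y)<x<b(y)\}$. In terms of the midpoint
\[
\mu(y):=\frac{a(y)+b(y)}{2},
\]
this means that, for $y_0\le y\le y_1$,
\begin{equation}\label{sect}
(x,y)\in\Omega\quad\Longleftrightarrow\quad\dist\big(x-\mu(y),L\Z\big)<\frac{b(y)-a(y)}{2}.
\end{equation}
The next lemma reduces our task to showing that $\mu$ is constant.

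\begin{lem}\label{const}
If $\mu$ is constant, then the wave is symmetric and satisfies \eqref{mono} and \eqref{A}.
\end{lem}

\begin{proof}
After a translation $\mu\equiv0$, and $\Omega$ is symmetric about $\{x=0\}$. The periodic function $\psi(x,y)-\psi(-x,y)$ vanishes on $\partial\Omega$, and by ($h_1$) it is subharmonic where it is positive. It is therefore non-positive and, being odd in $x$, it vanishes identically.

Let $\Omega^+=\Omega\cap\{0<x<L/2\}$, which is connected. We have $\psi_x=0$ on $B$, and also on the two vertical sides of $\Omega^+$, by symmetry and periodicity. On the descending arc $\psi_x=-\rho\,\nu_1$ is non-positive and not identically zero. By \eqref{sub} it follows that $\psi_x\le0$ in $\Omega^+$. Since $\gamma$ is locally Lipschitz continuous, $\Delta\psi_x-C\psi_x\ge0$ weakly in $\Omega^+$ for some $C\geq 0$, and the strong maximum principle gives \eqref{mono}. Finally, for $y\ge y_0$ and $0\le x\le b(y)$ we get $\psi(x,y)\ge\psi(b(y),y)=0$. This proves \eqref{A}.
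\end{proof}

\section{Further preliminary results}\label{S3}

Throughout this section we suppose in addition that
\begin{equation}\label{stand}
\text{$\mu$ is not constant, and either $S$ is a graph or ($h_4$) holds.}
\end{equation}
For $\lambda\in\R$ and $z=(x,y)$ we write
\[
z^\lambda=(2\lambda-x,y),\qquad\psi_\lambda(z)=\psi(z^\lambda),\qquad w=\psi-\psi_\lambda .
\]
By periodicity, $w$ vanishes on both lines $\{x=\lambda\}$ and $\{x=\lambda+L/2\}$. We call a point of $S$ \emph{regular} if it is not a crest, or if ($h_4$) holds.

\begin{lem}[Choice of the reflection]\label{choice}
Possibly after replacing $x$ by $-x$, the following holds with $\lambda=\max\mu$. There are a closed interval $I\subset[y_0,y_1]$, on which $\mu$ attains the value $\lambda$ without being constant, and a bounded open set $D\subset\Omega$ such that:
\begin{itemize}
\item[i)] $z^\lambda\in\Omega$ for all $z\in D$, every point of $S\cap\overline D$ is regular, and $w\in C^2(\overline D)$;
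\item[ii)] if $z\in\partial D$ and $w(z)\ne0$, then $z\in S$ and $D$ coincides with $\Omega$ near $z$;
\item[iii)] if $y\in I$ and $\mu(y)=\lambda$, then near $(b(y),y)$ the set $D$ coincides with $\Omega$ when $y_0<y<y_1$, with $\Omega\cap\{x>\lambda\}$ when $y=y_1$, and with $\Omega\cap\{x<\lambda+L/2\}$ when $y=y_0$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Case 1: $\max\mu-\min\mu<L/2$.} This is always the case when $S$ is a graph. Indeed, $a$ is then strictly increasing and $b$ strictly decreasing, so that for $y<y'$
\[
2|\mu(y')-\mu(y)|<\big(a(y')-a(y)\big)+\big(b(y)-b(y')\big)\le L .
\]
One of the extreme values of $\mu$ differs from $\mu(y_1)$. Replacing $x$ by $-x$ if necessary, we have $\mu(y_1)<\lambda$. We take
\[
I=[y_0,y_1],\qquad D=\Omega\cap\{\lambda<x<\lambda+L/2\}.
\]
Let $z=(x,y)\in D$. If $y<y_0$, then clearly $z^\lambda\in\Omega$. Otherwise $t=x-\lambda$ and $d=\lambda-\mu(y)$ both lie in $[0,L/2]$, and hence
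\[
\dist(d-t,L\Z)=|d-t|\le\min\{d+t,\,L-d-t\}=\dist(d+t,L\Z).
\]
By \eqref{sect}, $z^\lambda\in\Omega$. Since $\lambda-L/2<\mu(y_1)<\lambda$, the set $\overline D$ contains no crest. So $\overline D$ and its reflection lie in $\{y<y_1\}$, and i) follows. Property ii) holds because $w=0$ on $B$ and on the two vertical lines. For iii), note that $b(y)=\lambda+(b(y)-a(y))/2$ when $\mu(y)=\lambda$. This number equals $\lambda$ if $y=y_1$, equals $\lambda+L/2$ if $y=y_0$, and lies strictly between these values otherwise.

\emph{Case 2: $\max\mu-\min\mu\ge L/2$.} Now $S$ is not a graph, so ($h_4$) holds. Replacing $x$ by $-x$ if necessary, we may suppose that $\mu$ attains its minimum at a height $y_*$ and its maximum at some greater height. Then $b(y_*)\le\mu(y_*)+L/2\le\lambda$, and also $b(y_1)=\mu(y_1)\le\lambda$. We take
\[
I=[y_*,y_1],\qquad D=\{(x,y):\ y_*<y<y_1,\ \lambda<x<b(y)\}.
\]
For $(x,y)\in D$ we have
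\[
a(y)\le2\lambda-b(y)<2\lambda-x<x<b(y).
\]
So $D$ and its reflection lie in $\Omega$, and i) follows. A point of $\partial D$ either lies on $\{x=\lambda\}$ or has the form $(b(y),y)$ with $y_*<y<y_1$ and $b(y)>\lambda$. This gives ii). Since $\mu(y_*)<\lambda$, only heights $y>y_*$ occur in iii), which then follows from the definition of $D$.
\end{proof}

From now on $\lambda$, $I$ and $D$ are as in Lemma \ref{choice}.

\begin{prop}[Comparison principle]\label{comp}
Assume either \eqref{A} or
\begin{equation}\label{B}
\gamma(m)\,\psi_y\le g\qquad\text{on }S.
\end{equation}
Then $w\le0$ in $D$.
\end{prop}

\begin{proof}
Suppose that $M:=\max_{\overline D}w>0$. By ($h_1$),
\[
\Delta w=\gamma(\psi_\lambda)-\gamma(\psi)\ge0\qquad\text{in }D\cap\{w>0\}.
\]
If $M$ were attained in $D$, we would have $w\equiv M$ on a component of $D$. This component is not the whole of $\Omega$, so its boundary contains a point of $\Omega$. There $w=0$ by Lemma \ref{choice} ii), which is impossible. Hence $w<M$ in $D$. By the same lemma, $M$ is attained at a regular point $z=(x,y)\in S$ near which $D$ coincides with $\Omega$.

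At this point $\psi(z^\lambda)=-M<0$, which is already a contradiction if \eqref{A} holds. So assume \eqref{B}. Hopf's lemma gives $\partial_\nu w(z)>0$. By \eqref{bern} this says that $\nabla\psi(z)\cdot\nabla w(z)<0$, that is,
\[
\nabla\psi(z)\cdot\nabla\psi_\lambda(z)>|\nabla\psi(z)|^2=\rho(y)^2 .
\]
With $\xi:=(-\psi_x(z),\psi_y(z))$ this becomes
\[
\xi\cdot\nabla\psi(z^\lambda)>\rho(y)^2 .
\]
On the other hand, $\gamma(m)\xi_2\le g$ by \eqref{B}, $|\xi|=\rho(y)$, and $z^\lambda$ has the same height as $z$. Thus Proposition \ref{grad} gives $\xi\cdot\nabla\psi(z^\lambda)\le\rho(y)^2$, a contradiction.
\end{proof}

\begin{lem}[Contact points]\label{contact}
The inequality $w\le0$ cannot hold throughout $D$.
\end{lem}

\begin{proof}
Suppose that it does. Since $\gamma$ is locally Lipschitz continuous, $\Delta w-Cw\ge0$ in $D$ for some $C\ge0$. The set $K=\{y\in I:\mu(y)=\lambda\}$ is closed, non-empty and different from $I$. We reach a contradiction by showing that it is open in $I$.

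Let $\bar y\in K$ and $z=(b(\bar y),\bar y)$. Both $z$ and $z^\lambda=(a(\bar y),\bar y)$ are regular points of $S$, so $w(z)=0$. By Lemma \ref{choice} iii), there is a small neighbourhood $N$ of $z$ such that $U=D\cap N$ is connected. We claim that
\begin{equation}\label{zero}
w\equiv0\qquad\text{in }U .
\end{equation}
If not, $w<0$ in $U$ by the strong maximum principle. We distinguish two cases.

\emph{Case 1: $y_0<\bar y<y_1$.} Near $z$, the domain $\Omega$ is contained in its reflection, and $z$ lies on the boundary of both. The two domains therefore have the same outer normal $\nu$ at $z$. By \eqref{bern},
\[
\nabla\psi(z)=-\rho(\bar y)\,\nu=\nabla\psi_\lambda(z).
\]
Thus $\nabla w(z)=0$, against Hopf's lemma.

\emph{Case 2: $\bar y=y_1$ or $\bar y=y_0$.} Here $z=(\kappa,\bar y)$, with $\kappa=\lambda$ or $\kappa=\lambda+L/2$, and in both cases $w(x,y)=\psi(x,y)-\psi(2\kappa-x,y)$. The tangent to $S$ at $z$ is horizontal, so $U$ has a right angle at $z$. At $z$ we have
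\[
w_y=w_{xx}=w_{yy}=0,\qquad w_x=2\psi_x=0,\qquad w_{xy}=2\psi_{xy}.
\]
Differentiating $|\nabla\psi|^2+2gy=Q$ along $S$ at $z$ gives $\psi_y\psi_{xy}=0$, and $\psi_y(z)\neq0$. So $w_{xy}(z)=0$ as well, against Lemma \ref{corner}.

This proves \eqref{zero}. Now let $y\in I\cap(y_0,y_1)$ be close to $\bar y$. We have $b(y)<\lambda+L/2$, because $\mu\le\lambda$ and $b(y)-a(y)<L$. We also have $b(y)>\lambda$. For $\bar y<y_1$ this follows by continuity. For $\bar y=y_1$ it holds because $S$ is a graph near the regular crest $(\lambda,y_1)$, with the descending arc on the right. Hence $(b(y),y)\in\overline U$, and \eqref{zero} gives
\[
\psi(2\lambda-b(y),y)=0 .
\]
Recall that $a(y)\le2\lambda-b(y)<b(y)$ and that $\psi>0$ in $\Omega$ near $z^\lambda$. It follows that $2\lambda-b(y)=a(y)$, that is, $y\in K$. So $K$ is open in $I$.
\end{proof}

Proposition \ref{comp} and Lemma \ref{contact} show that \eqref{stand} is incompatible with each of \eqref{A} and \eqref{B}. Both conditions are unaffected by the change of $x$ into $-x$. Together with Lemma \ref{const}, we have therefore proved the following statement, in which \eqref{stand} is no longer assumed.

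\begin{prop}\label{crit}
Assume {\rm($h_1$)}, {\rm($h_2$)}, {\rm($h_3$)} and \eqref{sign}, and suppose that $S$ is a graph or that {\rm($h_4$)} holds. If \eqref{A} or \eqref{B} is satisfied, then the wave is symmetric and \eqref{mono} holds.
\end{prop}

\section{Proof of Theorem \ref{main} and Theorem \ref{deep}}

\begin{proof}[Proof of Theorem \ref{main}]
We normalize $\psi$ by \eqref{sign}. Since $S$ is a graph, \eqref{bern} and the continuity of $\nabla\psi$ give
\begin{equation}\label{down}
\psi_y\le0\qquad\text{on }S .
\end{equation}
By Proposition \ref{crit}, it suffices to verify \eqref{A} or \eqref{B}.

If $\gamma(m)\ge0$, then \eqref{B} follows at once from \eqref{down}.

Let $\gamma(m)<0$. The maximum of $\psi$ is positive by \eqref{sign}, so it is not attained on $S$. If it exceeded $m$, it would be attained at a point of $\Omega$ where $\Delta\psi=-\gamma(\psi)\ge-\gamma(m)>0$, which is impossible. Hence $\psi\le m$, and so $\psi_y\le0$ on $B$. From \eqref{down} and \eqref{sub} we deduce that $\psi_y\le0$ in $\Omega$. Integrating downwards from the surface, we find $\psi\ge0$ in $\Omega$, so \eqref{A} holds.
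\end{proof}

\begin{proof}[Proof of Theorem \ref{deep}]
We repeat the argument, with $\gamma(m)$ replaced by the constant $\gamma$ and the strip $\R\times(0,y_0)$ by the half-plane $\{y<y_0\}$. Only Case 1 of Lemma \ref{choice} occurs, and $D$ is now unbounded from below. Lemma \ref{contact} is local and needs no change. The bed was used in four places, where we argue as follows.

In Proposition \ref{grad}, $\Phi$ is harmonic and, by \eqref{inf}, $\Phi=(g-\gamma\xi_2)y+O(1)$ as $y\to-\infty$. So $\Phi$ is bounded from above when $\gamma\xi_2\le g$. We apply the maximum principle to $\Phi+\varepsilon(y-y_1)$ and let $\varepsilon\downarrow0$, obtaining $\Phi\le0$.

In Proposition \ref{comp}, $w\to0$ uniformly as $y\to-\infty$, because $\psi_x\to0$. A positive supremum of $w$ is therefore attained, and the proof continues as before.

In Lemma \ref{const}, the functions $\psi(x,y)-\psi(-x,y)$ and $\psi_x$ tend to zero uniformly as $y\to-\infty$. This replaces their vanishing on $B$.

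Finally, in the proof of Theorem \ref{main} the case $\gamma\ge0$ is unchanged. If $\gamma<0$, the harmonic function $\psi_y$ tends to $-\infty$ as $y\to-\infty$. Then \eqref{down} gives $\psi_y\le0$ in $\Omega$, and again $\psi\ge0$.
\end{proof}

\section{Proof of Theorem \ref{over}}

We first show that no overhang is possible when $\gamma(0)\le0$. Results of this kind are known for irrotational waves \cite{Sp} and for symmetric downstream waves with constant vorticity \cite{CSV2}. The version we need, in which symmetry is not assumed, follows quickly from Proposition \ref{grad}.

\begin{lem}\label{graph}
Under the assumptions of Theorem \ref{over}, if $\gamma(0)\le0$ then $S$ is a graph.
\end{lem}

\begin{proof}
Parametrize $S$ by arc length, keeping the notation $(X,Y)$. At the crests and the troughs $X'=1$. Suppose that $X'$ vanishes somewhere. Replacing $x$ by $-x$ if necessary, we may assume that this happens on the descending arc. Let $z$ be the first such point after the crest. At $z$ we have
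\[
X'=0,\qquad X''\le0,\qquad Y'=-1,\qquad\nabla\psi=(-\rho,0),
\]
with $\rho>0$. Differentiating $\psi(X,Y)=0$ twice gives $\psi_{yy}(z)=\rho X''\le0$. Hence
\[
\psi_{xx}(z)=-\gamma(0)-\psi_{yy}(z)\ge0 .
\]
Take $\xi=\nabla\psi(z)$ in \eqref{Phi}. Since $\xi_2=0$, Proposition \ref{grad} gives $\Phi\le0=\Phi(z)$. Near $z$ the function $\Phi$ is subharmonic, by \eqref{sub}, while
\[
\partial_\nu\Phi(z)=\Phi_x(z)=-\rho\,\psi_{xx}(z)\le0 .
\]
By Hopf's lemma and the strong maximum principle, $\Phi\equiv0$ near $z$. Then \eqref{PhiS} shows that $\nabla\psi=\xi$ on $S$ near $z$. This is impossible, because $|\nabla\psi|^2=Q-2gY$ on $S$ and $Y'=-1$ at $z$. Therefore $X'>0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{over}]
If the wave is symmetric, the reflection in the vertical line through a crest exchanges the two arcs issuing from that crest. So $\mu$ is constant, and Lemma \ref{const} gives \eqref{A} and \eqref{mono}. Conversely, \eqref{A} implies symmetry by Proposition \ref{crit}.

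Condition iii) is \eqref{B}, so it implies symmetry by the same proposition. Under condition i), symmetry follows from Lemma \ref{graph} and Theorem \ref{main}.

It remains to treat condition ii) when $\gamma(0)>0$. Consider the $C^{1,1}$ function
\[
\chi(y)=-\frac{\gamma(0)}{2}\big((y_0-y)^+\big)^2 .
\]
We have $\chi=0=\psi$ on $S$, and $\chi\le m=\psi$ on $B$ by ii). Where $\chi>\psi$ we have $\psi<0$, and so
\[
\Delta(\chi-\psi)\ge-\gamma(0)+\gamma(\psi)\ge0
\]
there, in the sense of distributions. The maximum principle gives $\psi\ge\chi$ in $\Omega$. Since $\chi=0$ for $y\ge y_0$, condition \eqref{A} holds and the wave is symmetric.
\end{proof}

\section{An example}\label{S6}

We show that the restriction on $\xi$ in Proposition \ref{grad} cannot be removed. The proof of that proposition applies equally to a flat surface. Given constants $\gamma,\sigma,d>0$, let $\Omega=\R\times(0,d)$ and
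\[
\psi=\sigma(d-y)-\frac\gamma2(d-y)^2 .
\]
This solves \eqref{P} with $Q=\sigma^2+2gd$ and $m=\sigma d-\gamma d^2/2$, and it satisfies \eqref{sign}. It has a critical layer if $\gamma d>\sigma$, and $\psi$ changes sign if $\gamma d>2\sigma$. For $\xi=(0,\tau)$ we compute
\[
\xi\cdot\nabla\psi-\frac{|\xi|^2+\rho(y)^2}{2}=(\gamma\tau-g)(d-y)-\frac{(\tau+\sigma)^2}{2}.
\]
For any $\tau$ with $\gamma\tau>g$, the right-hand side is positive near the bed once $d$ is large, so \eqref{est} fails. In particular the bound $|\nabla\psi|\le\rho(y)$, which holds for irrotational flows, is false in general for flows with a critical layer.

\end{document}
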